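\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\tr}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\codim}{codim}

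\begin{document}
\title[Normal bundle degree and Morse index]
{The normal bundle degree and the Morse index of Willmore surfaces in the $4$--sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Two families of Willmore surfaces in $S^4$ can be written down by complex
analysis alone: twistor projections of holomorphic curves in $\CP^3$, for
either orientation of $S^4$, and inversions of minimal surfaces in $\R^4$
with planar ends. We say that these surfaces are of \emph{holomorphic type}.
By the work of Bryant \cite{Bryant}, Ejiri \cite{Ejiri} and Montiel
\cite{Montiel} they include all Willmore spheres. Leschke, Pedit and Pinkall
\cite{LPP} proved that they also include all Willmore tori with nontrivial
normal bundle, and Bohle \cite{Bohle} extended this to constrained Willmore
tori.

The model for these results is the degree criterion of Eells and Wood
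\cite{EW} for a harmonic map into $S^2$ to be holomorphic or antiholomorphic.
By analogy it was conjectured in \cite{LPP} that a compact Willmore surface is
of holomorphic type if its normal bundle degree $v$ satisfies $|v|>2\deg K$,
where $K$ is the canonical bundle. This was verified there for surfaces with a
dual Willmore surface. Leschke and Pedit \cite{LP} then characterized
holomorphic type by the finiteness of the sequence of B\"acklund transforms,
and bounded the energy of all other surfaces from below by
$4\pi n(|v|-2(n+1)\deg K)$ for every $n$. This settles genus $0$ and $1$
again. In higher genus it restricts $v$ only if the energy is known.

We show that the torus theorem is the genus one case of an inequality which
holds in every genus. It involves the Morse index $\ind f$ of the Willmore
energy, but not the energy itself.

\begin{theorem*}
Let $f:M\to S^4$ be a Willmore immersion of a compact Riemann surface with
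normal bundle degree $v$. If $f$ is not of holomorphic type, then
\[
\ind f\ \ge\ 4m\,\bigl(|v|-2m\deg K\bigr)\qquad\text{for all integers } m\ge1 .
\]
In particular,
\[
v^2\ \le\ 2\deg K\,\bigl(2\deg K+\ind f\bigr).
\]
\end{theorem*}

The index is finite. Letting $m\to\infty$ therefore recovers the
classification of Willmore spheres and, for immersions, the theorem of
\cite{LPP}. For $\ind f=0$ we get exactly the conjectured bound. In a fixed
genus $g\ge2$ the index has to grow quadratically with $v$. The same estimate
holds for nonorientable surfaces. Up to a loss of $1$ it also holds for the
index under conformal variations, and for constrained Willmore surfaces whose
B\"acklund sequence does not stop.

The quadratic term and its coefficient are the ones dictated by the B\"acklund
transformation. We compute exactly how the index changes under a transformation
without singularities, and find that $2\deg K\cdot\ind f-v^2$ is preserved. So
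the inequality is attained, up to an additive constant, along every infinite
sequence of such transformations. We do not construct such a sequence here, so
this optimality statement is conditional. Nor do we remove the index term from
the inequality.

The proof uses the associated family of flat connections, as does \cite{LPP},
but replaces the monodromy by the Taylor coefficients of parallel sections at
the trivial connection. From these we build a space of variations on which the
second variation vanishes identically. Its dimension is the $h^1$ of a sheaf,
and the Jacobi fields in it are controlled by the $h^0$ of the same sheaf. The
Riemann--Roch theorem then gives the estimate. B\"acklund transforms enter this
argument only on a small disc, so their branch points play no role.

Several ingredients come from elsewhere. Bounding a Morse index by an index
theorem goes back at least to Taubes \cite{Taubes} in Yang--Mills theory. The
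recursion for the Taylor coefficients is the one for the nonlocal charges of
sigma models \cite{BIZZ}, and our variations are modelled on the squared
eigenfunction symmetries of soliton theory. Varying a Dirac operator with its
kernel as a constraint is Schmidt's approach to the Willmore functional, see
\cite{OS}. Earlier work on the Willmore index includes \cite{Michelat},
\cite{HM} for inverted minimal surfaces and \cite{KW} for minimal surfaces in
spheres.

\section{Preliminaries and the regular case}

We use the quaternionic model of $S^4$. Proofs of the facts recalled here can
be found in \cite{BFLPP}, \cite{FLPP} and \cite[Section 2]{Bohle}. Let $M$ be
compact, connected and oriented, of genus $g$. An immersion $f:M\to\HP^1$ is a
line subbundle $L$ of $V=M\times\H^2$ with injective derivative
$\delta=\pi d|_L$, where $\pi:V\to V/L$ is the projection. We give $M$ the
induced complex structure $*$, put $\Rr=\Hom(V/L,L)\subset\End V$, and write
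$\tr{\cdot}$ for the real trace. Ranks are quaternionic and dimensions are
real, unless stated otherwise.

The mean curvature sphere congruence is the unique complex structure $S$ on
$V$ with
\begin{equation}\label{eq:S}
SL=L,\qquad *\delta=S\delta=\delta S,\qquad \im A\subset L\subset\ker Q ,
\end{equation}
where the Hopf fields $A$ and $Q$ are defined by
\[
dS=2(*Q-*A),\qquad *A=SA=-AS,\qquad *Q=-SQ=QS .
\]
A $1$--form $\alpha$ is \emph{left $K$} if $*\alpha=S\alpha$ and \emph{right
$K$} if $*\alpha=\alpha S$. If $\alpha$ is right $K$ and $\beta$ is left $K$,
then $\alpha\wedge\beta=0$. Conversely, for forms with values in homomorphisms
of line bundles, if $\alpha\wedge\beta=0$ and one factor is nowhere zero and of
the stated type, then the other has the stated type. Applied to $\delta$, this
shows that closed $L$--valued forms are left $K$, and that closed forms
vanishing on $L$ are right $K$. The normal bundle degree satisfies
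\begin{equation}\label{eq:deg}
2\deg L=v+\deg K,\qquad 2\deg V/L=v-\deg K .
\end{equation}
The surface $f^\perp$ given by $L^\perp\subset V^*$ is a mirror image of $f$.
It has normal bundle degree $-v$ and Hopf fields $A^\perp=-Q^*$,
$Q^\perp=-A^*$. The twistor projections are the surfaces with $A=0$ or $Q=0$.

The bundle $V/L$ has the quaternionic holomorphic structure
$D\pi\psi=(\pi d\psi)''$, where $''$ denotes the part with $*\alpha=-S\alpha$.
The real index of $D$ is
\begin{equation}\label{eq:RR}
4(\deg V/L+1-g)=2(v-2\deg K).
\end{equation}
Its adjoint $D^*$ is the holomorphic structure of the paired bundle
$K(V/L)^{-1}$, whose holomorphic sections are the closed $V^*$--valued forms
vanishing on $L$. Likewise, closed $L$--valued forms are the holomorphic
sections of $KL$. A holomorphic section which vanishes on an open set vanishes
identically. Paired bundles have the same Willmore energy. The Willmore energy
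of $V/L$ is that of $f$, up to normalization and a topological constant, and
we denote it by $\Ww$.

A variation of $f$ is a section $X$ of $\Hom(L,V/L)$. We write it as
$X=\pi Y|_L$ with $Y\in\Gamma(\End V)$. The first variation of $\Ww$ is
\[
c\int_M\tr{d(2{*Q})\,Y}
\]
with a constant $c\ne0$, and $d{*Q}=d{*A}$ is $\Rr$--valued. The variation is
infinitesimally conformal if and only if $Y$ can be chosen with
$\pi\,dY|_L=0$. By the Lagrange multiplier rule, an $\Rr$--valued $2$--form
annihilates all such variations if and only if it equals $d\nu$ for some
$\nu\in\Omega^1(\Rr)$, and then $*\nu=S\nu=\nu S$. Thus $f$ is
\emph{constrained Willmore} if there is $\eta\in\Omega^1(\Rr)$ such that
\[
\omega_A=2{*A}+\eta\qquad\text{and}\qquad\omega_Q=2{*Q}+\eta
\]
are closed. For Willmore surfaces we always take $\eta=0$. We will constantly
use that
\begin{equation}\label{eq:omega}
dS=\omega_Q-\omega_A,\qquad \im\omega_A\subset L\subset\ker\omega_Q .
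\end{equation}

A nonzero closed form in $\Omega^1(\Rr)$ makes $f$ isothermic. The normal
bundle is then flat, so $v=0$. On a disc on which $f$ is not totally umbilic,
the closed forms in $\Omega^1(\Rr)$ form a space of dimension at most $1$
\cite[Section 2.3]{Bohle}. If $v\neq0$, the projection to Teichm\"uller space
has maximal rank at $f$, so infinitesimally conformal variations are tangent
to conformal ones; see \cite{BPP} and \cite[Section 4]{KS}. In this case we
write $\ind_cf$ for the Morse index of $\Ww$ on conformal immersions.

Differentiating the first variation gives the Hessian
\begin{equation}\label{eq:hess}
I(X,X')=c\int_M\tr{d\dot\omega_Q\;Y'},
\end{equation}
where $\dot\omega_Q$ is the derivative of $\omega_Q$ in the direction $X$. For
Willmore surfaces this holds for all variations, and $I$ has finite index by
ellipticity. For constrained Willmore surfaces it holds on conformal
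variations, with $\pi\,dY'|_L=0$ and with any continuation of $\eta$ by
$\Rr$--valued forms, since these pair to zero with $dY'$.

Suppose that a symmetric form $I$ vanishes on a finite dimensional subspace
$Z$. A complement of $Z\cap\ker I$ in $Z$, together with vectors dual to it,
spans a subspace of split signature. Hence
\begin{equation}\label{eq:iso}
\ind I=\ind I|_{Z^\perp}+\codim Z^\perp,\qquad
\codim Z^\perp=\dim Z-\dim(Z\cap\ker I).
\end{equation}

We say that the \emph{B\"acklund transform} $\tilde f$ of a constrained
Willmore surface \emph{exists} on an open set if $A$ has no zeros there and
$\tilde L=\ker\omega_A$ is an immersion. The next two lemmas are local
versions of results in \cite{BFLPP} and \cite{LP}.

\begin{lemma}\label{l:baecklund}
Where it exists, $\tilde f$ is constrained Willmore with
\[
\tilde\omega_Q=\omega_A,\qquad \omega_A\tilde S=S\omega_A ,
\]
and it is not totally umbilic on any open set. If $\eta=0$ then
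$\tilde\eta=0$, that is, $\tilde Q=A$.
\end{lemma}

\begin{proof}
Write $\omega=\omega_A$ and define $J$ on $V/\tilde L$ by $\omega J=S\omega$.
Since $\omega$ is closed, $\omega\wedge\tilde\delta=0$, and so
$*\tilde\delta=J\tilde\delta$. Thus $\tilde f$ is conformal and
$\omega\tilde S=S\omega$. Differentiating this equation gives
$\omega\wedge(\omega-2{*\tilde Q})=0$. So the right $K$ form
$\tilde\pi(\omega-2{*\tilde Q})$ is also left $K$, and it commutes with
$\tilde S$. But $\omega|_L=2{*A}|_L$ anticommutes with $S$, so
$\tilde\pi\omega$ anticommutes with $\tilde S$, as does $\tilde Q$. Therefore
$\tilde\eta=\omega-2{*\tilde Q}$ takes values in $\tilde\Rr$.

If $\tilde Q=0$ on an open set, then $\omega=\tilde\eta$ there. This gives
$L=\tilde L$, so $\omega$ commutes with $S$ and $A=0$, which is excluded. The
last statement is \cite[Theorem 7]{BFLPP}.
\end{proof}

\begin{lemma}\label{l:continue}
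If $f$ is Willmore and not of holomorphic type, then for every $m$ there is a
disc on which $m$ successive B\"acklund transforms of $f$ exist.
\end{lemma}

\begin{proof}
The Hopf fields are holomorphic and not identically zero, so their zeros are
isolated. Suppose $Aa=0$ on an open set for a constant vector $a\neq0$. Then
$Aa=0$ on $M$, all mean curvature spheres pass through the point $a\H$, and
$f$ is an inverted minimal surface. Hence the weakly conformal map $\ker A$ is
not constant. So there is a disc on which $\tilde f$ exists and $Q$ has no
zeros.

We show that $\tilde f$ has these two properties on a smaller disc. We know
that $\tilde Q=A$ has no zeros. The endomorphism $B=S+\tilde S$ has image in
$\tilde L$ and satisfies $dB=2{*Q}-2{*\tilde A}$. Hence
$\tilde\delta B=2\tilde\pi{*Q}$, which gives $B|_L=0$, and then
$B\delta=2{*\tilde A}|_L$. If $\tilde A$ vanished identically, we would get
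$B=0$ and $Q=0$. Finally, suppose that $\ker\tilde A=a\H$ is constant on an
open set. This line is $\tilde S$--stable, so it contains the values of
$d(\tilde Sa)=2{*A}a$. These span $L$ wherever $a\notin\tilde L$, so $f$ would
be constant on an open set.
\end{proof}

If the transform exists on all of $M$, the two indices can be compared exactly.

\begin{theorem}\label{t:regular}
Let $f$ be a Willmore immersion of genus $g\geq2$ whose B\"acklund transform
exists on all of $M$. Then
\[
\tilde v=v+4\deg K,\qquad \ind\tilde f=\ind f+4(v+2\deg K).
\]
In particular, $2\deg K\cdot\ind f-v^2$ has the same value for $f$ and
$\tilde f$.
\end{theorem}

\begin{proof}
The form $\omega_A$ is a complex linear isomorphism $V/\tilde L\to KL$, so the
first formula follows from \eqref{eq:deg}. Hence $v$ and $\tilde v$ are not
both zero. The surface $f^\perp$ is the B\"acklund transform of
$\tilde f^\perp$, and the assertion for this pair is equivalent to the one for
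$f$ and $\tilde f$. So we may assume $\tilde v\ne0$.

Let $D$ be the holomorphic structure of $E=V/\tilde L$. Let $\Xx$ be the vector
space of all quaternionic linear first order operators
$\Gamma(E)\to\Gamma(\bar KE)$. The symbol of an operator near $D$ embeds each
cotangent plane into a copy of $\H$. This determines complex structures on $M$
and $E$ for which the operator is a holomorphic structure, up to an
isomorphism of the target. So $\Ww$ is a smooth local functional near
$D\in\Xx$. It is invariant under automorphisms of the target and under taking
adjoints.

Put $\psi=\tilde\pi\in\Gamma(\Hom(V,E))$, so that $D\psi=0$. Since $\tilde f$
is immersed, the $1$--jets of the two components of $\psi$ are pointwise
independent. Thus $x\mapsto x\psi$ maps $\Xx$ onto
$\Gamma(\Hom(V,\bar KE))$, and its kernel consists of the operators $hD$ with
$h\in\Gamma(\End\bar KE)$. It follows that every solution of
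$D\dot\psi+x\psi=0$ is tangent to a curve of solutions of $D_s\psi_s=0$, and
that the curves $\ker\psi_s$ realize all variations of $\tilde f$. The energy
of $\ker\psi_s$ is $\Ww(D_s)$.

Since $d\Ww(hD)=0$, there is a unique right $K$ form
$\varphi\in\Omega^1(\Hom(E,V))$ with
\begin{equation}\label{eq:EL}
d\Ww(x)=(\varphi,x\psi):=\int_M\tr{\varphi\wedge x\psi}
\qquad\text{for all }x\in\Xx .
\end{equation}
As $\tilde f$ is critical, $D^*\varphi=0$, that is, $\varphi\tilde\pi$ is
closed. Taking $x$ of order zero in \eqref{eq:EL} shows that
$\varphi\tilde\pi-c_0{*\tilde Q}$ is $\tilde\Rr$--valued for some constant
$c_0\ne0$. This form is closed and $\tilde v\ne0$, so
$\varphi\tilde\pi=c_0{*A}$. The two components of $\varphi$ are therefore
holomorphic sections of $KE^{-1}$ which define the immersion $f^\perp$, and
\eqref{eq:EL} is symmetric in $(D,\psi)$ and $(D^*,\varphi)$.

Differentiating $\Ww(D_s)-(\varphi,D_s\psi_s)$ twice, and arguing in the same
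way for $f^\perp$, we find the Hessians
\begin{align*}
\tilde I&=d^2\Ww(x,x)-2(\varphi,x\dot\psi)&&\text{on }
\{(x,\dot\psi): D\dot\psi+x\psi=0\},\\
I&=d^2\Ww(x,x)-2(\dot\varphi,x\psi)&&\text{on }
\{(x,\dot\varphi): D^*\dot\varphi+x^*\varphi=0\}.
\end{align*}
Since $x\mapsto x\psi$ is onto, the operators $x$ occurring in the first line
form a subspace of $\Xx$ of codimension $2\dim\ker D^*$. Likewise, those in the
second line form a subspace of codimension $2\dim\ker D$. Let $\Xx_0$ be the
intersection. Each Hessian vanishes on its subspace $\{x=0\}$, and the
orthogonal space of this subspace is $\{x\in\Xx_0\}$. For $x\in\Xx_0$ we have
\[
(\varphi,x\dot\psi)=-(\dot\varphi,D\dot\psi)=(\dot\varphi,x\psi),
\]
so both Hessians induce the same form $I_0$ on $\Xx_0$. By \eqref{eq:iso},
\begin{align*}
\ind\tilde f&=\ind I_0+\codim\Xx_0-2\dim\ker D^*,\\
\ind f&=\ind I_0+\codim\Xx_0-2\dim\ker D .
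\end{align*}
By \eqref{eq:RR} the difference is $4(\tilde v-2\deg K)=4(v+2\deg K)$.
\end{proof}

\begin{rem}
Suppose that $v<0$ and that $m$ successive transforms exist on all of $M$.
Then the theorem gives
\[
\ind f=\ind f_m+4m(|v|-2m\deg K),
\]
where $f_m$ is the last transform. So the defect in our main estimate is
exactly $\ind f_m$. In general the Hopf fields have zeros and the transforms
are branched. The next two sections give an argument which only involves
objects that are smooth on all of $M$.
\end{rem}

\section{Jets of parallel sections}

In this section and the next, $f$ is constrained Willmore, $m\ge1$, and
$U\subset M$ is a disc on which $m$ successive B\"acklund transforms exist.

Let $\Oo$ be the sheaf of local sections $\psi$ of $V$ with
$d\psi\in\Omega^1(L)$. The projection $\pi$ identifies it with the sheaf of
holomorphic sections of $V/L$. For $\psi\in\Oo$, the $L$--valued form
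$S\,d\psi-\omega_A\psi$ has derivative $\omega_Q\wedge d\psi=0$ by
\eqref{eq:omega}. So
\begin{equation}\label{eq:rec}
d\psi^+=S\,d\psi-\omega_A\psi
\end{equation}
defines $\psi^+\in\Oo$ locally, up to a constant. Let $H_0=0$, and let
$H_{k+1}\subset\Oo$ consist of all $\psi^+$ with $\psi\in H_k$. Then $H_1$ is
the sheaf of constants and $H_k\subset H_{k+1}$. The elements of $H_k$ are
spanned by the first $k$ Taylor coefficients in $t$ of the parallel sections
of the associated family $d+t(1-tS)^{-1}\omega_A$.

By unique continuation each $H_k$ is a local system. We regard it as a flat
quaternionic vector bundle, again with connection $d$, and identify $H_1$ with
$V$. Evaluation gives bundle maps $\Psi:H_k\to V$ with
\[
\Psi|_{H_1}=\mathrm{Id},\qquad \im d\Psi\subset L ,
\]
and $\psi\mapsto\psi^+$ gives parallel surjections $T:H_k\to H_{k+1}/H_1$.

\begin{lemma}\label{l:rank}
On $U$ there are parallel isomorphisms $H_{k+1}/H_1\to\tilde H_k$, compatible
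with the inclusions, under which $d\Psi=-\omega_A\tilde\Psi$. Consequently
$H_k$ has rank $2k$ for $k\le m+1$, and $T$ is an isomorphism for $k\le m$.
\end{lemma}

\begin{proof}
For $\psi\in\Oo$ the form $d\psi$ is left $K$. So $d\psi=-\omega_A\phi$ with
$\phi$ unique modulo $\tilde L$. Then $\omega_A\wedge d\phi=0$, which says that
$\tilde\pi\phi$ is holomorphic. Thus there is a unique
$\tilde\psi\in\tilde\Oo$ with $d\psi=-\omega_A\tilde\psi$. Conversely,
$\omega_A\tilde\psi$ is closed for every $\tilde\psi\in\tilde\Oo$. So
$\psi\mapsto\tilde\psi$ is an isomorphism $\Oo/H_1\to\tilde\Oo$. By Lemma
\ref{l:baecklund},
\[
d\psi^+=-\omega_A(\tilde S\tilde\psi+\psi),\qquad
d(\tilde S\tilde\psi+\psi)=\tilde S\,d\tilde\psi-\tilde\omega_A\tilde\psi .
\]
Hence the isomorphism takes $\psi^+$ to a solution $\tilde\psi^+$ of the
recursion for $\tilde f$. All solutions arise by adding constants to $\psi$.
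By induction on $k$, it takes $H_{k+1}/H_1$ onto $\tilde H_k$. Repeating this
for the successive transforms gives the ranks.
\end{proof}

We also need a uniqueness statement. For $j\le m$ let $\Ss_j$ be the space of
pairs $(\zeta,\gamma)$ on $U$, where $\zeta$ is a section of
$\Hom(H_j,H_{j+1})$ and $\gamma$ is a closed $1$--form with values in
$\Hom(V,H_{j+1})$, such that
\[
\Psi\zeta=0,\qquad d\zeta=\gamma\Psi,\qquad\gamma|_L=0,\qquad
\nu:=\Psi\gamma\in\Omega^1(\Rr).
\]

\begin{lemma}\label{l:rigid}
The space $\Ss_m$ has dimension at most $1$, and its only element with $\nu=0$
is zero.
\end{lemma}

\begin{proof}
For $j=0$ we have $\zeta=0$, and $\gamma=\nu$ is a closed $\Rr$--valued form.
So the assertion holds for the space $\Ss_0$ of the $m$-th transform, which is
not totally umbilic. It suffices to construct, for $j\ge1$, a linear injection
$\Ss_j\to\tilde\Ss_{j-1}$ which preserves the condition $\nu=0$.

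Put $\kappa=\zeta|_{H_1}$, so that $d\kappa=\gamma$ and $\Psi\kappa=0$. The
map $\zeta-\kappa\Psi$ vanishes on $H_1$, and hence induces
$\tilde\zeta:\tilde H_{j-1}\to\tilde H_j$. Its derivative is
$\kappa\omega_A\tilde\Psi$. Thus $d\tilde\zeta=\tilde\gamma\tilde\Psi$, where
$\tilde\gamma$ is $\kappa\omega_A$ modulo $H_1$. This form is closed and
vanishes on $\tilde L$. With $B=\tilde\Psi\kappa$, differentiating
$\Psi\kappa=0$ and using the definition of $\tilde\nu$ gives
\[
\nu=\omega_AB,\qquad\tilde\nu=B\omega_A .
\]
Since $\nu|_L=0$ we have $BL\subset\tilde L$, so
$\tilde\nu\in\Omega^1(\tilde\Rr)$. Differentiating
$\Psi(\zeta-\kappa\Psi)=0$ gives $\omega_A\tilde\Psi\tilde\zeta=0$, so
$\tilde\Psi\tilde\zeta$ has image in $\tilde L$. Then
\[
\tilde\delta\tilde\Psi\tilde\zeta=\tilde\pi\,d(\tilde\Psi\tilde\zeta)
=\tilde\pi\tilde\nu\tilde\Psi=0 .
\]
Hence $\tilde\Psi\tilde\zeta=0$, and
$(\tilde\zeta,\tilde\gamma)\in\tilde\Ss_{j-1}$.

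If $\nu=0$, then $B$ has image in $\tilde L$, and
$\tilde\delta B=\tilde\pi\,dB=\tilde\pi\tilde\Psi\gamma$ vanishes on $L$. So
$B|_L=0$ and $\tilde\nu=0$.

If $\tilde\gamma=0$, then $\kappa L\subset H_1$, and $\Psi\kappa=0$ gives
$\kappa|_L=0$. Differentiating and using $d\kappa|_L=0$ yields
$\kappa\delta=0$. So $\kappa=0$ and $\gamma=0$. Now $\zeta$ is parallel with
$\Psi\zeta=0$, which means $\zeta=0$ because $H_{j+1}$ is a subsheaf of $\Oo$.
\end{proof}

\section{Isotropic variations}

Consider the flat subbundles
\[
\pp=\{p: pH_k\subset H_k\text{ for all }k\},\qquad
\nn=\{p: pH_k\subset H_{k-1}\text{ for all }k\geq1\}
\]
of $\End H_m$. They are each other's orthogonal spaces for the trace pairing,
and $\pp$ has real rank $8m(m+1)$. Let $\Zz$ be the space of sections $\xi$ of
$\End H_m/\nn$ such that the restriction
$\Phi=\xi|_{H_1}\in\Gamma(\Hom(V,H_m))$ satisfies
\begin{equation}\label{eq:Z}
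d\Phi|_L=0,\qquad d\xi\equiv d\Phi\,\Psi\mod\nn .
\end{equation}
To $\xi\in\Zz$ we assign the variation of $f$ given by
\[
Y=\Psi\Phi\in\Gamma(\End V).
\]
It is infinitesimally conformal, since $\pi\,dY|_L=0$. For $m=1$ these
variations move the two sections of $L^{-1}$ which define $f^\perp$ inside
$H^0(L^{-1})$, and this does not change the energy.

Let $\Oo_m$ be the sheaf of local sections of $\Hom(H_m,V)$ whose derivative
has image in $L$. The map $p\mapsto\Psi p$ embeds the sheaf of parallel
sections of $\pp$ into $\Oo_m$. We denote the quotient sheaf by $\Ff$.

\begin{lemma}\label{l:count}
We have $\dim\Zz=h^1(\Ff)$ and
\[
\dim\Zz-h^0(\Ff)=-4m(v+2m\deg K).
\]
\end{lemma}

\begin{proof}
The cohomology of $\Oo_m$ is the kernel and cokernel of $D$, twisted by the
flat bundle $H_m^*$ of rank $2m$. The dual of $H^1(\Oo_m)$ is thus the space of
closed $\Hom(V,H_m)$--valued forms $\sigma$ with $\sigma|_L=0$. The map
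$H^1(\pp)\to H^1(\Oo_m)$ sends a closed form $a$ to $(\pi\Psi a)''$. By
Poincar\'e duality its transpose is
\[
\sigma\mapsto[\sigma\Psi]\in H^1(\End H_m/\nn).
\]
By \eqref{eq:Z}, the map $\xi\mapsto d\Phi$ takes $\Zz$ onto the kernel of
this transpose. Its kernel is $H^0(\End H_m/\nn)=H^2(\pp)^*$. The exact
sequence
\[
H^1(\pp)\to H^1(\Oo_m)\to H^1(\Ff)\to H^2(\pp)\to0
\]
now gives $\dim\Zz=h^1(\Ff)$. Since $H^2(\Ff)=0$, we obtain from \eqref{eq:RR}
\[
h^1(\Ff)-h^0(\Ff)=\chi(\pp)-\chi(\Oo_m)=-8m(m+1)\deg K-4m(v-2\deg K).\qedhere
\]
\end{proof}

To compute the Hessian on these variations we introduce the forms
\[
\theta=S\,d\Psi-\omega_A\Psi=d\Psi\,T,\qquad
\vartheta=d\Phi\,S+\Phi\,\omega_Q ,
\]
with values in $\Hom(H_m,V)$ and $\Hom(V,H_m)$. By \eqref{eq:omega} both are
closed, $\theta$ has image in $L$, and $\vartheta$ vanishes on $L$.

\begin{lemma}\label{l:jacobi}
For the variation $Y=\Psi\Phi$, the form $\Jj=d\dot\omega_Q$ in
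\eqref{eq:hess} is
\[
\Jj=d\Psi\wedge\vartheta-\theta\wedge d\Phi\ \in\Omega^2(\Rr).
\]
\end{lemma}

\begin{proof}
Write $dY=\alpha+\beta$ with $\alpha=d\Psi\,\Phi$ and $\beta=\Psi\,d\Phi$. Then
$\alpha$ is left $K$ with image in $L$, and $\beta$ is right $K$ and vanishes
on $L$. We move $L$, $S$ and $\eta$ by $1+sY$. Equivalently, we keep them
fixed and replace $d$ by $d+s\,dY+O(s^2)$.

To first order $\delta$ does not change, while $A$ and $Q$ change by the
$S$--anticommuting parts $s\alpha_-$ and $s\beta_-$. So \eqref{eq:S} holds to
first order, and these equations determine the first variations of the
conformal structure and of the mean curvature sphere. Since
$2{*\beta_-}=[\beta,S]$, in the original frame
\[
\dot\omega_Q=[Y,\omega_Q]+[\beta,S].
\]
Using \eqref{eq:omega}, $\omega_Q\wedge\alpha=0$ and $\beta\wedge\omega_A=0$,
we find
\begin{align*}
d[Y,\omega_Q]&=\alpha\wedge\omega_Q+\beta\wedge\omega_Q+\omega_Q\wedge\beta,\\
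d[\beta,S]&=[d\beta,S]-\beta\wedge\omega_Q-\omega_Q\wedge\beta
+\omega_A\wedge\beta .
\end{align*}
Adding these and inserting $d\beta=d\Psi\wedge d\Phi$ gives the formula.
\end{proof}

Lift $\xi$ to a section of $\End H_m$ and extend it arbitrarily to a map
$H_{m+1}\to H_m$. Then $\Phi\Psi-\xi$ vanishes on $H_1$, so
\[
b=(\Phi\Psi-\xi)T\in\Gamma(\End H_m)
\]
is defined. A map which sends $H_k$ into $H_{k-1}$ for all $k\le m+1$ lies in
$\pp$ after composition with $T$. Therefore $b$ is independent of the choices
modulo $\pp$, and \eqref{eq:Z} gives
\begin{equation}\label{eq:b}
db\equiv\Phi\theta\mod\pp .
\end{equation}
We also note the identities
\begin{equation}\label{eq:exact}
\Phi\,d\Psi+d\Phi\,\Psi=d(\Phi\Psi),\qquad
\vartheta\Psi+\Phi\theta=d(\Phi S\Psi),
\end{equation}
in which all four forms on the left are closed.

\begin{lemma}\label{l:isotropic}
The Hessian vanishes on the variations coming from $\Zz$.
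\end{lemma}

\begin{proof}
By Lemma \ref{l:jacobi}, \eqref{eq:exact} and Stokes' theorem,
\[
\int_M\tr{\Jj Y}
=\int_M\tr{\Phi\,d\Psi\wedge\vartheta\Psi}-\tr{\Phi\theta\wedge d\Phi\,\Psi}
=2\int_M\tr{d\Phi\,\Psi\wedge\Phi\theta}.
\]
The last integral does not change if we subtract the exact forms $d\xi$ and
$db$ from its two factors. By \eqref{eq:Z} and \eqref{eq:b} the factors then
take values in $\nn$ and $\pp$, so the integrand vanishes. Polarization
finishes the proof.
\end{proof}

It remains to bound the part of $\Zz$ which lies in the kernel of the Hessian.

\begin{lemma}\label{l:kernel}
Let $N\subset\Zz$ be a subspace on which $\Jj=d\nu$, where
$\nu\in\Omega^1(\Rr)$ depends linearly on $\xi$. Then there is a linear map
$N\to H^0(\Ff)$ whose kernel has dimension at most $1$. If $\nu=0$ on $N$,
this map is injective.
\end{lemma}

\begin{proof}
The form $\vartheta-T\,d\Phi$, with values in $\Hom(V,H_{m+1}/H_1)$, is closed
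and vanishes on $L$. As $\Psi|_{H_1}$ is the identity, it has a unique lift
$\gamma$ to $\Hom(V,H_{m+1})$ with $\Psi\gamma=\nu$, and $\gamma|_L=0$. Lemma
\ref{l:jacobi} says that $\Jj=d\Psi\wedge\gamma$. Hence
$\Psi\,d\gamma=d\nu-\Jj=0$. Since $d\gamma$ has image in $H_1$, the form
$\gamma$ is closed, and so is $\gamma\Psi$.

The bundle $\pp$ contains $\Hom(H_m,H_1)$, and $T\nn\subset\pp$ modulo
$\Hom(H_m,H_1)$. Therefore
\begin{equation}\label{eq:zeta}
\bar\zeta=\Phi S\Psi-b-T\xi
\end{equation}
is a well defined global section of $\Hom(H_m,H_{m+1})/\pp$. By \eqref{eq:Z},
\eqref{eq:b} and \eqref{eq:exact},
\[
d\bar\zeta\equiv\vartheta\Psi-T\,d\Phi\,\Psi\equiv\gamma\Psi\mod\pp .
\]
So $\bar\zeta$ has local lifts $\zeta$ with $d\zeta=\gamma\Psi$, unique up to
parallel sections of $\pp$. The derivative
$d(\Psi\zeta)=d\Psi\,\zeta+\nu\Psi$ has image in $L$. Hence the local sections
$\Psi\zeta$ of $\Oo_m$ define an element of $H^0(\Ff)$, which depends linearly
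on $\xi$.

If this element is zero, there is a unique lift on $U$ with $\Psi\zeta=0$, and
$(\zeta,\gamma)\in\Ss_m$. By Lemma \ref{l:rigid}, it only remains to show that
$\bar\zeta|_U=0$ implies $\xi=0$.

Assume that $\bar\zeta|_U=0$ and that $\xi$ has a lift on $U$ with image in
$H_j$, as is the case for $j=m$. Then $\Phi$ has image in $H_j$, and $b$ can be
chosen with image in $H_j$. By \eqref{eq:zeta} we get
$T\xi H_j\subset H_j/H_1$, that is, $\xi H_j\subset H_{j-1}$. If $P$ is a
projection of $H_m$ onto $H_j$, then $\xi(1-P)$ lies in $\nn$. So $\xi P$ is a
lift with image in $H_{j-1}$. By descending induction $\xi=0$ on $U$. The
holomorphic section $d\Phi$ then vanishes on all of $M$. So $\xi$ is parallel,
and hence zero.
\end{proof}

\section{Willmore surfaces with large normal bundle degree}

We can now prove the theorem from the introduction.

\begin{theorem}\label{t:main}
Let $f:M\to S^4$ be a compact Willmore immersion which is not of holomorphic
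type. Then $\ind f\ge4m(|v|-2m\deg K)$ for all $m\ge1$. Consequently $M$ is not
a sphere, and
\[
v^2\le2\deg K\,(2\deg K+\ind f).
\]
\end{theorem}

\begin{proof}
Replacing $f$ by $f^\perp$ if necessary, we may assume $v\le0$. By Lemma
\ref{l:continue} the previous two sections apply for every $m$. Let
$N\subset\Zz$ consist of those $\xi$ whose variation lies in the kernel of the
Hessian. By \eqref{eq:hess} this means $\Jj=0$, so Lemma \ref{l:kernel} gives
$\dim N\le h^0(\Ff)$. Lemma \ref{l:isotropic}, \eqref{eq:iso} and Lemma
\ref{l:count} now yield
\[
\ind f\ \ge\ \dim\Zz-\dim N\ \ge\ \dim\Zz-h^0(\Ff)\ =\ 4m(|v|-2m\deg K).
\]
Since the index is finite, $\deg K<0$ is impossible, and $\deg K=0$ forces
$v=0$. If $\deg K>0$, choose an integer $m\ge0$ with
$\bigl||v|-4m\deg K\bigr|\le2\deg K$. The estimate is trivially true for
$m=0$, so in all cases
\[
2\deg K\cdot\ind f\ \ge\ v^2-(|v|-4m\deg K)^2\ \ge\ v^2-4(\deg K)^2 .\qedhere
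\]
\end{proof}

All the variations we used are infinitesimally conformal. This leads to a
version in a fixed conformal class.

\begin{theorem}\label{t:constrained}
Let $f:M\to S^4$ be a compact constrained Willmore immersion with $v<0$. If $m$
successive B\"acklund transforms exist on some disc, then
\[
\ind_cf\ge4m(|v|-2m\deg K)-1 .
\]
In particular, this estimate holds for all $m\geq1$ and all Willmore immersions
with $v\neq0$ which are not of holomorphic type.
\end{theorem}

\begin{proof}
Let $N\subset\Zz$ consist of those $\xi$ whose variation is orthogonal to all
conformal variations. For $\xi\in N$ the multiplier rule gives $\Jj=d\nu$ with
$\nu\in\Omega^1(\Rr)$. Since $v\neq0$, the form $\nu$ is unique, and so it
depends linearly on $\xi$. Lemma \ref{l:kernel} gives
$\dim N\le h^0(\Ff)+1$, and we conclude as before. The last statement follows
from Lemma \ref{l:continue}, applied to $f$ or $f^\perp$.
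\end{proof}

Finally, we drop orientability. For an oriented surface $\deg K=-\chi$, so the
following estimate has the same form as Theorem \ref{t:main}.

\begin{theorem}\label{t:nonorientable}
Let $f$ be a Willmore immersion of a closed nonorientable surface into $S^4$,
with Euler characteristic $\chi$ and normal Euler number $e$. If its
orientation cover is not of holomorphic type, then
\[
\ind f\ge4m(|e|+2m\chi)\qquad\text{for all }m\geq 1 .
\]
\end{theorem}

\begin{proof}
The orientation cover $M$ has $v=2e$ and $\deg K=-2\chi$, and we may assume
$v\le0$. The deck involution $\iota$ changes the signs of $*$, $S$, $\omega_A$
and $\omega_Q$. It therefore preserves $\Oo$, $H_k$, $\Psi$ and the operator
$D$, and by \eqref{eq:rec} it anticommutes with $T$. We mark its eigenspaces by
$\pm$.

Elements of $\Zz^+$ give variations of $f$. If such a variation is orthogonal
to all invariant variations, then it is a Jacobi field. By \eqref{eq:zeta} the
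map of Lemma \ref{l:kernel} anticommutes with $\iota$, so the subspace of these
elements injects into $H^0(\Ff)^-$. The dualities in Lemma \ref{l:count} are
given by integration over $M$, whose orientation is reversed by $\iota$. Hence
$\dim\Zz^+=\dim H^1(\Ff)^-$.

Since $\iota$ has no fixed points, its Lefschetz numbers on the elliptic
complexes for $\Oo_m$ and $\pp$ vanish \cite{AB}. So each eigenspace carries
half of $\chi(\Ff)$, and
\[
\ind f\ \ge\ \dim H^1(\Ff)^--\dim H^0(\Ff)^-\ =\ 2m(|v|-2m\deg K).\qedhere
\]
\end{proof}

\begin{rem}
An embedded nonorientable surface has
$e\in\{2\chi-4,2\chi,\dots,4-2\chi\}$ \cite{Massey}, and the only embedded
inverted minimal surface is the round sphere. So a stable embedded Willmore
surface with extremal normal Euler number is a twistor projection.

For $\chi=-1$ the infimum of the energy $\int(1+|H|^2)$ is less than $8\pi$
\cite{KKMS}. Any minimizer is thus embedded, with $|e|\in\{2,6\}$. It is not a
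twistor projection, since these have energy $2\pi(\chi+|e|)$, which would be
$2\pi$ or $10\pi$. It therefore has $|e|=2$ and gives equality in Theorem
\ref{t:nonorientable} for $m=1$.
\end{rem}

\end{document}
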